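\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A Gap for the Self-Dual Weyl Tensor]{An Unconditional Gap for the Self-Dual Weyl Tensor of Shrinking Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed oriented four-dimensional shrinking Ricci soliton either has $W^+\equiv0$ or satisfies $\int|W^+|^2\geq c_0\pi^2(2\chi+3\tau)$, where $c_0>0$ is universal. This removes the hypothesis on $\delta W^+$ from the gap theorem of X. Cao and H. Tran. If the signature is nonnegative, one can take $c_0=2/9$. We also obtain a gap theorem for complete shrinkers with bounded entropy. The main step uses minimal spheres to rule out bubbling. The corresponding statement for orbifolds is false.
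\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Finite-time singularities of the Ricci flow are modeled on gradient shrinking Ricci solitons. Such a soliton, or \emph{shrinker}, is a complete connected Riemannian manifold $(M,g)$ with a function $f$ which, after scaling $g$ and adding a constant to $f$, satisfies
\begin{equation}\label{grs}
\Rc+\nabla^2f=\tfrac12g,\qquad S+|\nabla f|^2=f .
\end{equation}
Here $S$ is the scalar curvature. In this paper $M$ has dimension four, and is oriented unless stated otherwise.

Shrinkers whose self-dual Weyl tensor $W^+$ vanishes are classified. By X. Chen and Y. Wang \cite{CW} and H.-D. Cao and Q. Chen \cite{CC}, they are $\mathbb R^4$, $S^4$, $\overline{\CP}{}^2$ and the finite quotients of $S^3\times\mathbb R$. The case $\delta W^+=0$ was settled in \cite{WWW}, and pointwise pinching conditions are studied in \cite{CRZ,CRT,CRW,CWu}. It is natural to ask whether $W^+$ can be small in $L^2$ without being zero.

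For closed four-manifolds with positive Yamabe constant, M. Gursky proved the sharp inequality
\begin{equation}\label{sharp}
\int_M|W^+|^2\geq\frac43\pi^2\big(2\chi(M)+3\tau(M)\big)
\end{equation}
when $b^+(M)>0$ \cite{G98}, and when $\delta W^+=0$ and $W^+\not\equiv0$ \cite{G00}; see also \cite{GL}. X. Cao and H. Tran \cite{CT} found a Bochner-Weitzenb\"ock formula for $W^+$ on a soliton. From it they derived \eqref{sharp}, with $4/11$ in place of $4/3$, for closed shrinkers with $W^+\not\equiv0$ and
\begin{equation}\label{hyp}
\int_M|\delta W^+|^2\leq\frac16\int_MS|W^+|^2 .
\end{equation}
Hypothesis \eqref{hyp} is still used in recent work such as \cite{CRW}. Our main theorem shows that there is a gap without it.

\begin{theorem}\label{main}
There is a universal constant $c_0>0$ such that every closed four-dimensional shrinker with $W^+\not\equiv0$ satisfies
\begin{equation}\label{gap}
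\int_M|W^+|^2>c_0\,\pi^2\big(2\chi(M)+3\tau(M)\big).
\end{equation}
If $\tau(M)\geq0$, then \eqref{gap} holds with $c_0=2/9$.
\end{theorem}

The first assertion comes from a result that needs neither compactness nor a curvature bound. Let $\mu=\log\big((4\pi)^{-2}\int_Me^{-f}\big)$ be the entropy.

\begin{theorem}\label{complete}
For every $A>0$ there is $\epsilon(A)>0$ with the following property. If a complete four-dimensional shrinker satisfies
\[
\mu\geq-A\qquad\text{and}\qquad\int_M|W^+|^2e^{-f}<\epsilon(A),
\]
then $W^+\equiv0$. Hence it is $\mathbb R^4$, $S^4$, $\overline{\CP}{}^2$ or a finite quotient of $S^3\times\mathbb R$.
\end{theorem}

The second assertion comes from an explicit estimate, in which an integral bound forces a pointwise one. Let $Y$ be the Yamabe constant of $[g]$.

\begin{theorem}\label{pic}
If a closed four-dimensional shrinker satisfies $\int_M|W^+|^2\leq Y^2/384$, then $2\sqrt6\,|W^+|<S$ everywhere. In particular it has half positive isotropic curvature.
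\end{theorem}

\begin{corollary}\label{sphere}
A closed four-dimensional shrinker, orientable or not, with
\[
\int_M|W|^2\leq\frac89\pi^2\chi(M)
\]
is isometric to the round $S^4$ or $\mathbb{RP}^4$.
\end{corollary}

\begin{remark}
G. Catino \cite{Cat} reached this conclusion when $\int(4|W|^2+\frac54|E|^2)\leq\frac1{48}\int S^2$, where $E$ is the traceless Ricci tensor and $4|W|^2$ is the full tensor norm. By the Gauss-Bonnet-Chern formula, his condition is
\[
\int_M|W|^2+\frac29\int_M|E|^2\leq\frac89\pi^2\chi(M).
\]
Corollary \ref{sphere} deletes the Ricci term and keeps the constant.
\end{remark}

\begin{remark}\label{short}
One would like to have \eqref{sharp} itself in Theorem \ref{main}, and we do not prove this. By Gursky's theorems, a counterexample would be non-Einstein and homeomorphic to $S^4$ or $k\overline{\CP}{}^2$ with $k\leq3$; see Section 5. These four types are where Theorem \ref{main} is new. For $k=1,2,3$ our constant comes from a compactness argument and is not explicit. Under a bound like \eqref{hyp} it can be made explicit: Proposition \ref{kappa} allows any coefficient below $5/12$, and recovers $4/11$ at $1/6$.
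\end{remark}

\begin{remark}
On closed orbifolds, \eqref{gap} fails for every $c_0>0$ (Proposition \ref{example}). So Theorem \ref{main} cannot follow from Bochner formulas and integration by parts alone.
\end{remark}

The difficulty in Theorem \ref{complete} is that shrinkers with $W^+\to0$ might converge to an orbifold. Einstein orbifolds are subject to the obstructions of O. Biquard \cite{Biq} and T. Ozuch \cite{Oz}, and A. Deruelle and T. Ozuch \cite{DO} extended the underlying computations to solitons. Our obstruction is of the same kind, but its proof takes place on one minimal sphere in the smallest bubble and needs no analysis of necks. The curvature that appears on this sphere is the modified curvature introduced in \cite{CT}.

Section 2 lists the known results that we use. Section 3 derives two differential inequalities and proves Theorem \ref{pic}. Section 4 rules out bubbling, and Section 5 completes the proofs. The Appendix contains the two propositions mentioned in the remarks.

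\section{\textbf{Notation and Preliminaries}}

We follow the conventions of \cite{CT}. Thus $R_{1212}$ is a sectional curvature, $\circ$ is the Kulkarni-Nomizu product, and $\Delta_f=\Delta-\nabla_{\nabla f}$. The Weyl tensor is normed as an operator on two-forms, so $|W^+|^2$ is the sum of the squares of its three eigenvalues, and $|\delta W^+|^2=\sum_i\sum_{a<b}(\delta W^+)_{iab}^2$. Other tensors carry the usual norm. We write $e_{ij}=e_i\wedge e_j$ and
\[
w=2\sqrt6\,|W^+| .
\]
Since $W^+$ is traceless,
\begin{equation}\label{alg}
\lambda_{\max}(W^+)\leq\frac w6,\qquad 36\det W^+\leq w|W^+|^2 .
\end{equation}

\subsection{Gradient Ricci Solitons}
A shrinker satisfies
\begin{gather}
\Delta f=2-S,\qquad \nabla S=2\Rc(\nabla f),\qquad \Delta_fR_{jk}=R_{jk}-2R_{jikl}R_{il},\label{basic}\\
\Delta_fS=S-2|\Rc|^2=S-\tfrac12S^2-2|E|^2.\label{lapS}
\end{gather}
Moreover $S\geq0$ \cite{Chen}, so $S\leq f$ and $|\nabla f|^2\leq f$. A closed shrinker has $S>0$ and finite fundamental group \cite{Der}. If $p$ is a minimum point of $f$, then by \cite{CZ,HM1}
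\begin{equation}\label{growth}
\tfrac14\big(d(p,\cdot)-20\big)_+^2\leq f\leq\tfrac14\big(d(p,\cdot)+\sqrt8\big)^2,\qquad \Vol B(p,r)\leq Cr^4,
\end{equation}
with $C$ universal. The formula of Cao and Tran \cite[Theorem 1.1]{CT} reads
\begin{equation}\label{BW}
\Delta_f|W^+|^2=2|\nabla W^+|^2+2|W^+|^2-36\det W^+-\la E\circ E,W^+\ra .
\end{equation}

\subsection{Four-Manifolds}
On a closed four-manifold, $Y$ is the largest constant such that
\begin{equation}\label{sob}
Y\|u\|_{L^4}^2\leq\int_M\big(6|\nabla u|^2+Su^2\big)\qquad\text{for all }u\in W^{1,2}(M).
\end{equation}
It is positive if $S>0$. The Gauss-Bonnet-Chern and signature formulas give
\begin{align}
2\pi^2(2\chi+3\tau)&=\int_M\Big(|W^+|^2+\frac{S^2}{48}-\frac{|E|^2}4\Big),\label{GB}\\
12\pi^2\tau&=\int_M\big(|W^+|^2-|W^-|^2\big).\label{sig}
\end{align}
Following Gursky, we evaluate \eqref{GB} on a Yamabe minimizer. Since $\int|W^+|^2$ is conformally invariant, this gives
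\begin{equation}\label{Ylow}
Y^2\geq96\pi^2(2\chi+3\tau)-48\int_M|W^+|^2 .
\end{equation}

\subsection{Compactness and Rigidity}
We use two results about sequences of shrinkers. Base points are always minimum points of the potential.

\begin{theorem}[Haslhofer-M\"uller \cite{HM1,HM2}]\label{HM}
A sequence $(M_i,g_i,f_i,p_i)$ of four-dimensional shrinkers with $\mu\geq-A$ subconverges, in the pointed Gromov-Hausdorff sense, to a complete orbifold shrinker $(X,g_\infty,f_\infty)$. The convergence is smooth away from a discrete set. Near each point of this set, $X$ is modeled on $\mathbb R^4/\Gamma$, where $\Gamma$ is a finite group, possibly trivial, acting freely on $S^3$.

For each $R$ there are $\Lambda,\rho_0>0$, independent of $i$, such that every ball $B=B(x,\rho)$ with $x\in B(p_i,R)$ and $\rho\leq\rho_0$ satisfies
\begin{equation}\label{local}
\begin{gathered}
\sup_B|\nabla f_i|\leq\Lambda,\qquad\Lambda^{-1}\rho^4\leq\Vol B\leq\Lambda\rho^4,\\
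\|u\|_{L^4}^2\leq\Lambda\|\nabla u\|_{L^2}^2\quad\text{for }u\in C_c^1(B).
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.4]{LZ}}]\label{rigid}
Let $X$ be a smooth four-dimensional shrinker with nonnegative curvature operator. Every shrinker sufficiently close to $X$ in the pointed Gromov-Hausdorff sense is isometric to $X$.
\end{theorem}

We need this only for the shrinkers with $W^+\equiv0$. It is due to Yokota \cite{Yo} for $\mathbb R^4$ and to Kr\"oncke \cite{Kr} for $\CP^2$. For $S^3\times\mathbb R$ it is due to Li-Wang \cite{LW} and Colding-Minicozzi \cite{CM}, and quotients are covered by Li-Zhang \cite{LZ}.

\section{\textbf{Applications of the Bochner-Weitzenb\"ock Formula}}

\subsection{Two Differential Inequalities}
The Ricci term in \eqref{BW} can be cancelled by either $-S$ or $|\nabla f|^2$. Away from the zeros of $W^+$, the first inequality below appears in \cite[Section 3]{CRW}.

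\begin{lemma}\label{ineq}
On a four-dimensional shrinker, let $y=w-S$ and $h=w+|\nabla f|^2$. Then, in the weak sense,
\begin{align}
\Delta_fy&\geq\tfrac12(\Delta f-w)\,y,\label{yineq}\\
\Delta_fh&\geq-h-\tfrac12h^2.\label{hineq}
\end{align}
\end{lemma}

\begin{proof}
Let $\{e_i\}$ be an oriented orthonormal eigenbasis of $E$, with eigenvalues $\varepsilon_i$. For $j=2,3,4$ let $\alpha_j$ be the unit self-dual form in the direction of $e_{1j}+*e_{1j}$. On $\Lambda^+$, the form $E\circ E$ is diagonal in this basis, with entries $(\varepsilon_1+\varepsilon_j)^2-\frac12|E|^2$. Also $\sum_{j\geq2}(\varepsilon_1+\varepsilon_j)^2=|E|^2$. Hence, as in \cite{CRT},
\[
\la E\circ E,W^+\ra=\sum_{j\geq2}(\varepsilon_1+\varepsilon_j)^2\,W^+(\alpha_j,\alpha_j)\leq\frac w6|E|^2 .
\]
By \eqref{BW} and \eqref{alg},
\[
\tfrac12\Delta_fw^2\geq24|\nabla W^+|^2+w\big(w-\tfrac12w^2-2|E|^2\big).
\]
The smooth function $w_t=(w^2+t^2)^{1/2}$ satisfies $|\nabla w_t|^2\leq24|\nabla W^+|^2$. Therefore $\Delta_fw_t\geq\frac w{w_t}(w-\frac12w^2)-2|E|^2$. Letting $t\to0$, we obtain
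\begin{equation}\label{wineq}
\Delta_fw\geq w-\tfrac12w^2-2|E|^2
\end{equation}
weakly. Subtracting \eqref{lapS} gives $\Delta_fy\geq\frac12(2-S-w)y$, which is \eqref{yineq}. Finally, Bochner's formula gives
\[
\Delta_f|\nabla f|^2=2|\nabla^2f|^2-|\nabla f|^2\geq2|E|^2-|\nabla f|^2 .
\]
Adding this to \eqref{wineq} and using $w\leq h$ proves \eqref{hineq}.
\end{proof}

The next estimate requires no control on $W^-$ or $E$.

\begin{lemma}\label{moser}
Suppose that $B=B(x,\rho)$, $\rho\leq1$, satisfies \eqref{local}. There are $\epsilon_1,C>0$, depending only on $\Lambda$, such that $\|h\|_{L^2(B)}\leq\epsilon_1$ implies
\[
\sup_{B(x,\rho/2)}h\leq C\rho^{-2}\|h\|_{L^2(B)} .
\]
\end{lemma}

\begin{proof}
Test \eqref{hineq} against $\phi^2h$, where $\phi$ is a cutoff function on $B$. By \eqref{local},
\[
\|\phi h\|_{L^4}^2\leq C\int_B(\phi^2+|\nabla\phi|^2)h^2+C\|h\|_{L^2(B)}\|\phi h\|_{L^4}^2 .
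\]
For small $\epsilon_1$ the last term is absorbed, so $\|h\|_{L^4(B(x,3\rho/4))}\leq C\rho^{-1}\epsilon_1$. Thus $\Delta_fh\geq-Vh$ on $B(x,3\rho/4)$, where $V=1+h/2$ and $\rho\|V\|_{L^4}\leq C$. Since $4>\frac12\dim M$, the usual Moser iteration gives the estimate.
\end{proof}

\subsection{Isotropic Curvature}
Half positive isotropic curvature means that $\lambda_{\max}(W^+)<S/6$. Positive isotropic curvature means that this holds for both $W^+$ and $W^-$.

\begin{proof}{\bf (Theorem \ref{pic})}
The hypothesis says that $\|w\|_{L^2}\leq Y/4$. Test \eqref{yineq} against the Lipschitz function $u=\max(y,0)$, using the unweighted measure:
\[
-\int_M|\nabla u|^2-\int_Mu\la\nabla f,\nabla u\ra\geq\frac12\int_Mu^2\Delta f-\frac12\int_Mwu^2 .
\]
Since $-\int u\la\nabla f,\nabla u\ra=\frac12\int u^2\Delta f$, the terms involving $f$ cancel, and
\[
\int_M|\nabla u|^2\leq\frac12\int_Mwu^2 .
\]
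Suppose that $u\not\equiv0$. We have $S<w$ wherever $u>0$, so \eqref{sob} gives
\[
Y\|u\|_{L^4}^2\leq\int_M(3w+S)u^2<4\int_Mwu^2\leq4\|w\|_{L^2}\|u\|_{L^4}^2 .
\]
This contradicts the hypothesis. Hence $y\leq0$.

By \eqref{yineq} and the strong maximum principle, either $y<0$ or $y\equiv0$. In the second case, \eqref{sob} with $u=1$ gives $Y\leq\|S\|_{L^2}=\|w\|_{L^2}$, again a contradiction. So $w<S$, and \eqref{alg} gives the last assertion.
\end{proof}

\section{\textbf{An Obstruction to Bubbling}}

This section proves the following statement.

\begin{proposition}\label{nobubble}
In the setting of Theorem \ref{HM}, suppose that $\int_{B(p_i,R)}|W^+|^2\to0$ for every $R$. Then the curvature of $g_i$ is bounded on each $B(p_i,R)$, uniformly in $i$. Consequently $X$ is a manifold and the convergence is smooth.
\end{proposition}

\subsection{Half Conformally Flat Orbifolds}
We first bound the scalar curvature of the limit. The arguments of \cite{CW,CC,MS} carry over to orbifolds, and we give the details.

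\begin{lemma}\label{orb}
Let $X$ be a complete orbifold shrinker with $W^+\equiv0$, $S\geq0$ and $\int_X(1+f)e^{-f}<\infty$. Then $S$ is constant and $S\leq2$.
\end{lemma}

\begin{proof}
Set $P_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}$. We claim that the Cotton tensor $C$ vanishes, that is,
\begin{equation}\label{cotton}
P_{ijk}=\tfrac16\big(g_{jk}\nabla_iS-g_{ik}\nabla_jS\big).
\end{equation}
The metric is Einstein on the interior of $\{\nabla f=0\}$. By continuity, it suffices to work near a regular point where $\nabla f\neq0$.

Consider the tensor $D_{ijk}=C_{ijk}+W_{ijkl}\nabla_lf$. If $\{e_i\}$ is an eigenbasis of $E$ with eigenvalues $\varepsilon_i$, the formulas of \cite[Sections 5 and 6]{CT} give, for any two-form $\alpha$,
\[
D(\alpha,e_i)=\tfrac16\big\la\alpha(e_i),\,E(\nabla f)+3\varepsilon_i\nabla f\big\ra .
\]
The tensor $C$ is a multiple of $\delta W$, and $W^+\equiv0$. So the left side vanishes for $\alpha\in\Lambda^+$. The vectors $\alpha(e_i)$, $\alpha\in\Lambda^+$, span $e_i^\perp$, and therefore $(\varepsilon_j+3\varepsilon_i)\nabla_jf=0$ for $i\neq j$. It follows that $E=0$ if two components of $\nabla f$ are nonzero, and that in all cases
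\[
\Rc=a\,g+b\,df\otimes df
\]
for some functions $a,b$.

By \eqref{basic}, $dS=2(a+b|\nabla f|^2)\,df$. Hence $S$, $|\nabla f|^2=f-S$ and $a+b|\nabla f|^2$ are locally functions of $f$. As $S=4a+b|\nabla f|^2$, so are $a$ and $b$. Using $\nabla^2f=(\frac12-a)g-b\,df\otimes df$, we find
\[
P_{ijk}=\big(a'-b(\tfrac12-a)\big)\big(g_{jk}\nabla_if-g_{ik}\nabla_jf\big).
\]
Tracing in $j,k$ identifies the coefficient and proves \eqref{cotton}. In particular, $|P|^2=\frac16|\nabla S|^2\leq\frac23|\nabla\Rc|^2$.

Next, commuting derivatives and using \eqref{grs} and \eqref{basic}, we have
\[
(\nabla_i-\nabla_if)\nabla_jR_{ik}=\tfrac12R_{jk}-R_{jikl}R_{il}=\tfrac12\Delta_fR_{jk}.
\]
So $T_{ijk}=2\nabla_jR_{ik}-\nabla_iR_{jk}$ satisfies $\nabla_i(e^{-f}T_{ijk})=0$, and
\[
T_{ijk}\nabla_iR_{jk}=|\nabla\Rc|^2-|P|^2\geq\tfrac13|\nabla\Rc|^2 .
\]
Testing the divergence identity against $\phi^2R_{jk}$, for a cutoff function $\phi$, gives
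\begin{equation}\label{cacc}
\int_X\phi^2|\nabla\Rc|^2e^{-f}\leq C\int_X|\nabla\phi|^2|\Rc|^2e^{-f}.
\end{equation}
Testing \eqref{lapS} against $\phi^2e^{-f}$, and using $S\leq f$ and $|\nabla S|\leq2\sqrt f\,|\Rc|$, gives
\[
\int_X\phi^2|\Rc|^2e^{-f}\leq\int_X(\phi^2+4|\nabla\phi|^2)fe^{-f}.
\]
Thus $\int_X|\Rc|^2e^{-f}<\infty$. Letting $\phi\to1$ with $\sup|\nabla\phi|\to0$ in \eqref{cacc}, we get $\nabla\Rc=0$. Then $S$ is constant, and \eqref{lapS} gives $S\geq\frac12S^2$.
\end{proof}

\subsection{Minimal Surfaces}
Let $\Sigma$ be a closed oriented minimal surface, with normal bundle $\nu$. Choose a positive orthonormal frame in which $e_1,e_2$ is a positive frame of $T\Sigma$. The twistor lift $\omega=(e_{12}+e_{34})/\sqrt2$ is a unit section of $\Lambda^+|_\Sigma$. Let $L=\omega^\perp\subset\Lambda^+|_\Sigma$, with the projected connection, and let $F$ be the curvature of $\Lambda^+|_\Sigma$.

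For the use of twistor lifts in adjunction formulas, see for example \cite{FP}. The point of the next lemma is that, on a soliton, the traceless Ricci tensor drops out.

\begin{lemma}\label{minimal}
If the ambient metric satisfies \eqref{grs}, then
\begin{equation}\label{adj}
2\pi\big(\chi(\Sigma)+e(\nu)\big)=\int_\Sigma\Big(W^+(\omega,\omega)+\frac12-\frac S6-\frac12|\nabla\omega|^2\Big).
\end{equation}
For any ambient metric, the $L$-valued one-form $\psi=\nabla\omega$ satisfies
\begin{equation}\label{codazzi}
|d^L\psi|=|(d^L)^*\psi|\leq C|F| .
\end{equation}
\end{lemma}

\begin{proof}
Write the second fundamental forms in the directions $e_3$ and $e_4$ as $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}c&d\\d&-c\end{smallmatrix}\right)$. The Gauss and Ricci equations are
\[
K=R_{1212}-(a^2+b^2+c^2+d^2),\qquad K^\perp=R_{1234}+2(ad-bc).
\]
With $\omega_2=(e_{13}-e_{24})/\sqrt2$ and $\omega_3=(e_{14}+e_{23})/\sqrt2$, differentiation gives
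\begin{equation}\label{domega}
\nabla_1\omega=(b+c)\omega_2+(d-a)\omega_3,\qquad\nabla_2\omega=(d-a)\omega_2-(b+c)\omega_3 .
\end{equation}
Hence $K+K^\perp=R_{1212}+R_{1234}-\frac12|\nabla\omega|^2$. By the decomposition of curvature,
\[
R_{1212}+R_{1234}=W^+(\omega,\omega)+\frac12(R_{11}+R_{22})-\frac S6 .
\]
Since $\Sigma$ is minimal, \eqref{grs} gives $R_{11}+R_{22}=1-\Delta_\Sigma f$. Integrating over $\Sigma$ proves \eqref{adj}.

The form $d^L\psi$ is the $L$-component of $F\omega$. By \eqref{domega}, $*\psi=\pm J\psi$, where $J$ is the parallel rotation of $L$ through a right angle. This proves \eqref{codazzi}.
\end{proof}

\subsection{Smoothness of the Limit}

\begin{proof}{\bf (Proposition \ref{nobubble})}
We pass to subsequences freely. The limit $X$ has $W^+\equiv0$, and by \eqref{growth} it satisfies the hypotheses of Lemma \ref{orb}. So $S_\infty\leq2$.

Suppose that the curvature blows up at a point $p\in X$ with local group $\Gamma$. Fix a small ball about $p$ on whose closure the convergence is smooth except at $p$. Let $x_i$ maximize $|\Rm|$ on the corresponding closed ball of $M_i$. Then $x_i\to p$ and $r_i=|\Rm|(x_i)^{-1/2}\to0$.

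\smallskip
{\bf Step 1: the bubble.} Put $\hat g_i=r_i^{-2}g_i$. These metrics have $|\Rm|\leq1$ on balls about $x_i$ whose radii tend to infinity. By \eqref{local} and Shi's estimates, $(M_i,\hat g_i,x_i)$ converges smoothly to a complete nonflat manifold $N$ with Euclidean volume growth. We orient $N$ compatibly with the $M_i$.

Let $u_i=(f_i-f_i(x_i))/r_i$. Then $|\hat\nabla u_i|_{\hat g_i}=|\nabla f_i|_{g_i}\leq\Lambda$, and
\begin{equation}\label{rescaled}
\hat\Delta u_i=r_i\big(2-f_i(x_i)-r_iu_i+|\hat\nabla u_i|^2\big),\qquad
\Rc(\hat g_i)=\tfrac12r_i^2\hat g_i-r_i\hat\nabla^2u_i .
\end{equation}
By the first equation, $u_i$ is bounded in $C^k_{\mathrm{loc}}$ for every $k$. By the second, $N$ is Ricci-flat.

Volume comparison for the Bakry-\'Emery tensor \cite{WW} gives, for $s\leq\rho\leq\rho_0$,
\[
s^{-4}\,\Vol B(x_i,s)\geq e^{-C\rho}\rho^{-4}\,\Vol B(x_i,\rho).
\]
Let $i\to\infty$ with $s/r_i$ fixed, and then let $\rho\to0$. This shows that the asymptotic volume ratio of $N$ is at least $1/|\Gamma|$. As $N$ is not flat, Bishop-Gromov rigidity forces $\Gamma\neq\{1\}$. Then $\Gamma$ fixes no nonzero vector, so
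\[
\nabla f_\infty(p)=0,\qquad f_\infty(p)=S_\infty\leq2 .
\]

\smallskip
{\bf Step 2: curvature on the bubble.} Let $h_i=w_i+|\nabla f_i|^2$, and let $\rho$ be small. We have $w_i\to0$ in $L^2$. The gradients $\nabla f_i$ are bounded and converge smoothly away from $p$. With the volume bound in \eqref{local}, this gives
\[
\limsup_{i\to\infty}\|h_i\|_{L^2(B(x_i,\rho))}\leq\big\||\nabla f_\infty|^2\big\|_{L^2(B(p,\rho))}\leq C\rho^4 .
\]
By Lemma \ref{moser}, $\limsup_i\sup_{B(x_i,\rho/2)}h_i\leq C\rho^2$. As $\rho$ is arbitrary, $h_i\to0$ uniformly on $B(x_i,Rr_i)$ for each fixed $R$. On these balls we therefore have
\begin{equation}\label{unscaled}
|W^+(g_i)|_{g_i}=o(1),\qquad S(g_i)\leq f_i\leq2+o(1).
\end{equation}
We also have $\hat\nabla u_i\to0$ there, so $u_i\to0$ in $C^\infty_{\mathrm{loc}}$. By \eqref{rescaled} and \eqref{unscaled},
\begin{equation}\label{scaled}
|\Rc(\hat g_i)|_{\hat g_i}=o(r_i),\qquad|W^+(\hat g_i)|_{\hat g_i}=o(r_i^2).
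\end{equation}

\smallskip
{\bf Step 3: a minimal sphere.} The curvature of $\Lambda^+$ is linear in $W^+$ and $\Rc$, so $\Lambda^+N$ is flat. The universal cover $\tilde N$ is therefore hyperk\"ahler, with self-dual K\"ahler forms. It is nonflat and has Euclidean volume growth, so it is ALE \cite{CN,BKN}. Hence it is one of Kronheimer's spaces \cite{K1,K2}.

Choose a root in $H_2(\tilde N,\mathbb Z)$, and rotate the three K\"ahler forms so that two of them vanish on it. In the complex structure of the third, $\tilde N$ is the minimal resolution of an affine surface with at least one rational double point \cite{K1}. So $\tilde N$ contains a smooth holomorphic sphere $\Sigma$ with normal bundle $\mathcal O(-2)$.

The Jacobi fields of a compact complex curve in a K\"ahler surface are the holomorphic sections of its normal bundle. Thus $\Sigma$ is a nondegenerate minimal surface. Pull back $\hat g_i$ and $f_i$ to a fixed neighborhood of $\Sigma$, using the covering map and the convergence to $N$. By the implicit function theorem, there are $\hat g_i$-minimal spheres $\Sigma_i$ converging smoothly to $\Sigma$. They satisfy $\chi(\Sigma_i)+e(\nu_i)=2-2=0$.

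\smallskip
{\bf Step 4: the contradiction.} Let $\omega_i$ and $L_i$ be the twistor lift and the plane bundle of $\Sigma_i$. On $\Sigma$, the bundle $L$ is trivialized by two parallel K\"ahler forms. Since $b_1(S^2)=0$, the elliptic operator $d^L+(d^L)^*$ has no kernel on one-forms. Hence
\[
\|\psi\|_{W^{1,2}}\leq C\big(\|d^L\psi\|_{L^2}+\|(d^L)^*\psi\|_{L^2}\big)\qquad\text{for all }\psi\in\Omega^1(\Sigma,L).
\]
The induced metrics and connections converge smoothly, so this estimate holds on $(\Sigma_i,L_i)$ with a uniform constant. By \eqref{codazzi} and \eqref{scaled},
\[
\int_{\Sigma_i}|\nabla\omega_i|^2=o(r_i^2).
\]
This integral is scale invariant. Now apply \eqref{adj} in the metric $g_i$, and use \eqref{unscaled}:
\[
o(r_i^2)=\int_{\Sigma_i}\Big(W^+(\omega_i,\omega_i)+\frac12-\frac S6\Big)dA_{g_i}\geq\Big(\frac16-o(1)\Big)r_i^2\,\mathrm{Area}(\Sigma).
\]
This is impossible, so the curvature is locally uniformly bounded. Smooth convergence then follows from \eqref{local} and Shi's estimates.
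\end{proof}

\section{\textbf{Gap Theorems}}

\begin{proof}{\bf (Theorem \ref{complete})}
Otherwise there are shrinkers $M_i$ with $\mu\geq-A$, $W^+\not\equiv0$ and $\int|W^+|^2e^{-f_i}\to0$. By \eqref{growth}, $\int_{B(p_i,R)}|W^+|^2\to0$ for every $R$. By Theorem \ref{HM} and Proposition \ref{nobubble}, a subsequence converges to a smooth shrinker $X$ with $W^+\equiv0$.

Such a metric is Bach-flat. By \cite{CC}, $X$ is a compact Einstein manifold, $\mathbb R^4$, or a finite quotient of $S^3\times\mathbb R$. In the first case it is $S^4$ or $\overline{\CP}{}^2$, by Hitchin's theorem \cite[Theorem 13.30]{Besse}. All these spaces have nonnegative curvature operator, so Theorem \ref{rigid} shows that $M_i$ is isometric to $X$ for large $i$.

As $W^+\not\equiv0$ on $M_i$, the only possibility is that $M_i$ is $\CP^2$ with its complex orientation. But then $\int|W^+|^2e^{-f_i}$ is a fixed positive number, a contradiction.
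\end{proof}

For closed shrinkers, the entropy is controlled by the Yamabe constant.

\begin{lemma}\label{entropy}
A closed four-dimensional shrinker satisfies $Y^2\leq144\pi^2e^{2+\mu}$.
\end{lemma}

\begin{proof}
Let $Z=\int e^{-f}=16\pi^2e^\mu$. Since $\Delta_ff=2-f$, we have $\int fe^{-f}=2Z$. Jensen's inequality then gives $\int e^{-2f}\geq e^{-2}Z$. Taking $u=e^{-f/2}$ in \eqref{sob},
\[
Ye^{-1}Z^{1/2}\leq\int_M\Big(\frac32|\nabla f|^2+S\Big)e^{-f}\leq\frac32\int_Mfe^{-f}=3Z .\qedhere
\]
\end{proof}

\begin{proof}{\bf (Theorem \ref{main})}
We may assume that $2\chi+3\tau\geq1$. The group $\pi_1(M)$ is finite, and $\frac12(\chi+\tau)=1+b^+$ is multiplicative under finite covers. So if $b^+(M)>0$ or $\pi_1(M)\neq1$, the universal cover has $b^+>0$. In that case \eqref{sharp} holds on the cover by \cite{G98}, and hence on $M$.

Otherwise $M$ is simply connected, $b^+=0$, and $2\chi+3\tau=4-b_2\in\{1,2,3,4\}$. By Freedman's theorem, these are the four homeomorphism types of Remark \ref{short}. If $\int|W^+|^2\leq\pi^2$, then \eqref{Ylow} gives $Y^2\geq48\pi^2$. Lemma \ref{entropy} then gives $\mu\geq-2-\log3>-4$. Since $f\geq0$, Theorem \ref{complete} yields $\int|W^+|^2\geq\epsilon(4)$. Thus \eqref{gap} holds in all cases with
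\[
c_0=\tfrac15\min\{1,\pi^{-2}\epsilon(4)\}.
\]

Now suppose that $\tau\geq0$ and $\int|W^+|^2\leq\frac29\pi^2(2\chi+3\tau)$. By \eqref{Ylow} and \eqref{sig},
\[
Y^2\geq384\int_M|W^+|^2\geq384\int_M|W^-|^2 .
\]
Theorem \ref{pic} applies to both orientations, so $M$ has positive isotropic curvature. By X. Li, L. Ni and K. Wang \cite{LNW}, a four-dimensional shrinker with positive isotropic curvature is a quotient of the round $S^4$ or of $S^3\times\mathbb R$. This contradicts $W^+\not\equiv0$.
\end{proof}

\begin{proof}{\bf (Corollary \ref{sphere})}
Passing to a double cover if necessary, orient $M$ so that $\tau\geq0$. Note that $\chi>0$, as $b_1=0$. If $\tau>0$, then $b^+>0$, and \eqref{sharp} contradicts the hypothesis. So $\tau=0$, and
\[
\int_M|W^+|^2=\int_M|W^-|^2\leq\frac29\pi^2\cdot2\chi .
\]
By Theorem \ref{main}, $W^+\equiv0$, and hence $W\equiv0$. The classification used above shows that $M$ is round.
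\end{proof}

\section{\textbf{Appendix}}

\subsection{A Bound on the Divergence}
The case $\kappa=1/6$ of the next proposition is \cite[Theorem 4.1]{CT}.

\begin{proposition}\label{kappa}
Let $0<\kappa<5/12$ and $\theta=(5-12\kappa)/9$. If a closed four-dimensional shrinker satisfies $W^+\not\equiv0$ and $\int|\delta W^+|^2\leq\kappa\int S|W^+|^2$, then
\[
\int_M|W^+|^2>\frac{4\theta^2}{1+2\theta^2}\,\pi^2(2\chi+3\tau).
\]
\end{proposition}

\begin{proof}
The space $\mathbb R^4\otimes S^2_0\Lambda^+$ splits into irreducible summands of dimensions $12$ and $8$. Let $t$ and $s$ be the norms of the corresponding components of $\nabla W^+$. The contraction defining $\delta$ kills the first summand and is a homothety on the second. It maps a unit tensor $\xi\otimes V$ to one of squared norm $\frac12$, by \cite[Lemma 2.1]{CT}. Summing over an orthonormal basis shows that the homothety multiplies squared norms by $10/8$.

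Hence $|\delta W^+|^2=\frac54s^2$, and the components of a unit tensor $\xi\otimes V$ have squared norms $\frac35$ and $\frac25$. For $u=|W^+|$ this gives $|\nabla u|\leq\sqrt{3/5}\,t+\sqrt{2/5}\,s$ almost everywhere. As $9\theta+12\kappa=5$, the Cauchy-Schwarz inequality gives
\[
6\theta|\nabla u|^2\leq2t^2+\frac\theta\kappa s^2 .
\]
Integrate \eqref{BW}, using \eqref{alg} and the identity $\int\la E\circ E,W^+\ra=4\int|\delta W^+|^2$ from \cite[Section 5]{CT}. Since $\int Su^2\geq\frac5{4\kappa}\int s^2$ and $\frac5{4\kappa}(1-\theta)-3=\frac\theta\kappa$, we get
\[
\|w\|_{L^2}\|u\|_{L^4}^2\geq\int_Mwu^2\geq\int_M\big(2t^2-3s^2+Su^2\big)\geq\int_M\Big(2t^2+\frac\theta\kappa s^2+\theta Su^2\Big)\geq\theta Y\|u\|_{L^4}^2 .
\]
Suppose that equality holds throughout. The first inequality forces $u$ to be constant, the last then forces $t=s=0$, and the third gives $\int Su^2=0$, which is false. So $24\int|W^+|^2>\theta^2Y^2$, and \eqref{Ylow} finishes the proof.
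\end{proof}

\subsection{Orbifolds}
On an orbifold, we define $2\chi+3\tau$ by \eqref{GB}. The metrics below come from the Koiso-Cao ansatz; compare \cite{FIK}.

\begin{proposition}\label{example}
There is a sequence of closed oriented orbifold shrinkers with $W^+\not\equiv0$ and $2\chi+3\tau>0$ such that
\[
\sup\frac{|W^+|}S\to0\qquad\text{and}\qquad\frac{\int|W^+|^2}{2\chi+3\tau}\to0 .
\]
\end{proposition}

\begin{proof}
Write the unit metric on $S^3$ as $\eta^2+g_0$, where $\eta$ is the Hopf connection form. The metric
\[
g=\phi(x)^{-1}dx^2+\phi(x)\,\eta^2+2x\,g_0
\]
is K\"ahler, with K\"ahler form $d(x\eta)$ and Ricci form $d\big((2-\frac{(x\phi)'}{2x})\eta\big)$. The function $x$ is a Killing potential, and $i\partial\bar\partial x=\frac12d(\phi\eta)$. So $\Rc+\nabla^2(\alpha x)=g$ holds when $(x\phi)'-\alpha x\phi=2x(2-x)$. Take the solution
\[
\phi_\alpha(x)=\frac{2e^{\alpha x}}x\int_0^xs(2-s)e^{-\alpha s}\,ds .
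\]
For $\alpha=0$ this is $2x-\frac23x^2$, which gives the Fubini-Study metric on $0\leq x\leq3$.

For small $\alpha$, the first positive zero of $\phi_\alpha$ is $\ell=3+\frac34\alpha+O(\alpha^2)$, and $\phi_\alpha'(\ell)=-2(\ell-2)$. Choose nonzero $\alpha\to0$ such that $\ell-2=m/n$ is rational, and divide by the subgroup $\mathbb Z_m$ of the Hopf circle. The metric closes up at $x=0$ with a $\mathbb C^2/\mathbb Z_m$ singularity, and at $x=\ell$ with cone angle $2\pi/n$. We obtain closed orbifold shrinkers with nonconstant potential.

The curvature components in the natural orthonormal frame are linear combinations of $\phi''$, $(\phi/x)'$ and $(\phi-2x)/x^2$. These are analytic in $(x,\alpha)$, so they converge uniformly to their Fubini-Study values. With the orientation opposite to the complex one, $W^+\to0$, $E\to0$ and $S\to4$ uniformly. Both limits now follow, the second from \eqref{GB}.

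Finally, if $W^+\equiv0$, then Lemma \ref{orb}, applied after rescaling, makes $S$ constant. The potential would then be constant, which it is not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Biq} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. I}, Invent. Math. 192 (2013).

\bibitem{CC} H.-D. Cao and Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. 162 (2013).

\bibitem{CRZ} H.-D. Cao, E. Ribeiro Jr and D. Zhou, \emph{Four-dimensional complete gradient shrinking Ricci solitons}, arXiv:2006.13066.

\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

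\bibitem{CRT} X. Cao, E. Ribeiro Jr and H. Tran, \emph{Rigidity of four-dimensional K\"ahler-Ricci solitons}, arXiv:2212.05267.

\bibitem{CRW} X. Cao, E. Ribeiro Jr and H. Wondo, \emph{Gradient shrinking Ricci solitons and modified sectional curvature}, arXiv:2509.20669.

\bibitem{CT} X. Cao and H. Tran, \emph{The Weyl tensor of gradient Ricci solitons}, Geom. Topol. 20 (2016); numbering as in arXiv:1311.0846.

\bibitem{CWu} X. Cao and J.-Y. Wu, \emph{Four-dimensional shrinkers with pinched curvatures}, arXiv:2610.11040.

\bibitem{Cat} G. Catino, \emph{Integral pinched shrinking Ricci solitons}, Adv. Math. 303 (2016).

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem{CW} X. Chen and Y. Wang, \emph{On four-dimensional anti-self-dual gradient Ricci solitons}, J. Geom. Anal. 25 (2015).

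\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.

\bibitem{Der} A. Derdzi\'nski, \emph{A Myers-type theorem and compact Ricci solitons}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{DO} A. Deruelle and T. Ozuch, \emph{Orbifold singularity formation along ancient and immortal Ricci flows}, arXiv:2410.16075.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom. 65 (2003).

\bibitem{FP} J. Fine and D. Panov, \emph{Symplectic Calabi-Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold}, J. Differential Geom. 82 (2009).

\bibitem{G98} M. J. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler-Einstein metrics}, Ann. of Math. 148 (1998).

\bibitem{G00} M. J. Gursky, \emph{Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. 318 (2000).

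\bibitem{GL} M. J. Gursky and C. LeBrun, \emph{On Einstein manifolds of positive sectional curvature}, Ann. Global Anal. Geom. 17 (1999).

\bibitem{HM1} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011).

\bibitem{HM2} R. Haslhofer and R. M\"uller, \emph{A note on the compactness theorem for 4d Ricci shrinkers}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Kr} K. Kr\"oncke, \emph{Rigidity and infinitesimal deformability of Ricci solitons}, J. Geom. Anal. 26 (2016).

\bibitem{K1} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989).

\bibitem{K2} P. B. Kronheimer, \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. 29 (1989).

\bibitem{LNW} X. Li, L. Ni and K. Wang, \emph{Four-dimensional gradient shrinking solitons with positive isotropic curvature}, Int. Math. Res. Not. (2018).

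\bibitem{LW} Y. Li and B. Wang, \emph{Rigidity of the round cylinders in Ricci shrinkers}, arXiv:2108.03622.

\bibitem{LZ} Y. Li and W. Zhang, \emph{On the rigidity of Ricci shrinkers}, arXiv:2305.06143.

\bibitem{MS} O. Munteanu and N. Sesum, \emph{On gradient Ricci solitons}, J. Geom. Anal. 23 (2013).

\bibitem{Oz} T. Ozuch, \emph{Noncollapsed degeneration of Einstein 4-manifolds II}, arXiv:1909.12960.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. 83 (2009).

\bibitem{WWW} J.-Y. Wu, P. Wu and W. Wylie, \emph{Gradient shrinking Ricci solitons of half harmonic Weyl curvature}, arXiv:1410.7303.

\bibitem{Yo} T. Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. 17 (2009); addendum, 20 (2012).

\end{thebibliography}

\end{document}
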